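% Claude. Autonomous unpublished manuscript
\magnification=\magstep1
\baselineskip=13pt
\def\C{{\bf C}}
\def\N{{\cal N}}
\def\L{\Lambda}
\def\Pf{\noindent{\sl Proof:} }

\centerline{\bf NC-SMOOTH THICKENINGS BY GENERATORS AND RELATIONS}

\vskip 1cm

\centerline{\bf Contents}

\vskip .4cm

1. NC-nilpotent algebras.

2. The $d$-smooth thickening.

3. Passage to the limit.

\vskip .4cm

\noindent Kapranov's noncommutative geometry [Ka] studies an algebra through
its filtration $F^\bullet$ by the number of commutators, that is,
infinitesimally near its commutative quotient. Its local models come from
Theorem 1.6.1 of [Ka]: a finitely generated smooth commutative algebra $A$
has a $d$-smooth thickening for every $d$, as well as an NC-smooth
thickening, and each is unique up to an isomorphism identical on $A$.

We prove this theorem by writing down the relations of the thickening. Let
$A=\C[x_1,\ldots,x_n]/(f_1,\ldots,f_m)$. The obvious attempt is to lift the
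$f_i$ arbitrarily to noncommutative polynomials. This succeeds when their
differentials are independent, a case which appears among the examples of
Jordan and Orem [JO, \S1]. It fails in general, because dependent equations
may have independent liftings. For instance, if a plane in 3-space is given by
the equation $z=0$ written twice, then the liftings $z$ and $z+[x,y]$ force
$x$ and $y$ to commute.

The remedy is as follows. Smoothness provides a square polynomial matrix $E$
which fixes the column $f=(f_i)$ and is idempotent over $A$. Lift the entries
of $E$ and $f$ arbitrarily to the free algebra. Then the $d$-smooth thickening
of $A$ is
$$\C\langle x_1,\ldots,x_n\rangle\big/
\bigl(F^{d+1}+(\tilde E^d\tilde f)\bigr).$$
The verification consists of the identity
$(1-\tilde E)^d\tilde E^d=(\tilde E-\tilde E^2)^d$ and one step of Newton's
method.

In [Ka] the thickening is built by iterating universal central extensions,
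which are obtained from Hochschild homology and a universal coefficient
spectral sequence. Polishchuk and Tu [PT] gave a second construction, of
Fedosov type. It extends a torsion-free connection to a differential on forms
with values in a completed tensor algebra, and it also yields a
dg-resolution. Corti\~nas [Cor1] described the thickening locally by
quantizing the Poisson envelope. The construction below needs no homology,
connections, Poincar\'e--Birkhoff--Witt theorem or localization, and it
reaches any given $d$ in one step. All that we take from commutative algebra
is the infinitesimal lifting property of $A$.

Several ingredients have precedents. Projectivity of the conormal module is
the tool for handling dependent equations in the commutative lifting theorems
of Elkik [El] and Arabia [Ar]. Replacing an endomorphism by a high power is
the device of Fitting's lemma. The uniqueness argument is the usual one for
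projective covers, and no novelty is claimed for it or for \S1; compare
[Ka, 1.2.3, 1.2.7], [Cor2, 2.2.2] and [To, Lemma 2.2]. The argument of \S3
imitates Serre's proof that the commutator subgroup of a finitely generated
pro-$p$ group is closed [DDMS, Ch.~1].

\vskip .3cm

Section 1 fixes the terminology and proves the elementary facts we need. In
Section 2 we state the theorem (2.1.1) and prove it for finite $d$, the
essential step being Proposition 2.3.1. Section 3 treats the inverse limit.
This step is regarded as formal in [Ka]. We give the details because the
ideals $F^d$ are defined by finite sums, so one has to check that they are
closed in the limit.

\vskip 1cm

\centerline{\bf \S1. NC-nilpotent algebras.}

\vskip .6cm

\noindent{\bf (1.1) The NC-filtration.} Algebras are associative and unital,
over $\C$. A product or bracket of two subspaces means the linear span of the
products or brackets of their elements.

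For an algebra $\L$ put $L_1=\L$ and $L_{i+1}=[\L,L_i]$. Let $F^d=F^d\L$ be the
span of the products
$$l_1\cdots l_r,\qquad l_j\in L_{i_j},\quad (i_1-1)+\cdots+(i_r-1)=d.$$
Factors from $L_1=\L$ are allowed, so this is the two-sided ideal defined in
[Ka, 1.1.1]. The inclusions $L_{i+1}\subset L_i$ and the Leibniz rule give
$$F^0=\L,\quad F^{d+1}\subset F^d,\quad F^dF^e\subset F^{d+e},\quad
[\L,F^d]\subset F^{d+1}.\leqno(1.1.1)$$
A homomorphism maps $F^d$ into $F^d$, and a surjection maps it onto $F^d$. We
have $F^1=\L[\L,\L]\L$, and we write $\L_{ab}=\L/F^1$. Let $\N_d$ be the
category of algebras with $F^{d+1}=0$. In such an algebra $(F^1)^{d+1}=0$.

\proclaim (1.1.2) Definition. (a) An algebra $R$ is $d$-smooth if it is
finitely generated, lies in $\N_d$, and has the following property: for every
surjection $\L'\to\L$ in $\N_d$ with nilpotent kernel, every homomorphism
$R\to\L$ lifts to $\L'$.\hfill\break
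(b) An algebra $R$ is NC-smooth if $R\to\lim\limits_{\leftarrow}R/F^{d+1}R$
is bijective and $R/F^{d+1}R$ is $d$-smooth for every $d$.\hfill\break
(c) A thickening of a commutative algebra $A$ is an algebra $R$ with a given
isomorphism $R_{ab}\simeq A$.

These are the definitions of [Ka, 1.4]. By Grothendieck's criterion, the
0-smooth algebras are the finitely generated smooth commutative algebras.

\vskip .3cm

\noindent{\bf (1.2) Central extensions.} A surjection $\L'\to\L$ is a central
extension if its kernel $M$ is central and $M^2=0$. In this case
$\mu[a,b]=[\mu a,b]=0$ for $\mu\in M$ and $a,b\in\L'$. Hence $M$ is
annihilated on both sides by $M+F^1\L'$, and is a module over
$\L'/(M+F^1\L')=\L_{ab}$.

\proclaim (1.2.1) Proposition. (a) A surjection $\L'\to\L$ in $\N_d$ with
nilpotent kernel is a composition of central extensions in $\N_d$.\hfill\break
(b) Let $u\colon R\to\L$ be a homomorphism with $\L\in\N_d$. If $u_{ab}$ is
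surjective, then so is $u$.

\Pf (a) Let $K$ be the kernel. Passing through the algebras $\L'/K^j$, we may
assume $K^2=0$. Now pass through the algebras $\L'/(K\cap F^i\L')$,
$0\le i\le d+1$. The successive kernels are central by (1.1.1).

(b) We use induction on $d$, the case $d=0$ being trivial. Put $S=u(R)$ and
$M=F^d\L$. The inductive hypothesis for $\L/M$ gives $\L=S+M$. By (1.1.1), $M$
is central and annihilates $F^1\L$. So $[\L,\L]=[S,S]$, and
$$M\subset F^1\L=(S+M)[S,S](S+M)=S[S,S]S\subset S.$$
Thus $S=\L$.

\proclaim (1.2.2) Corollary. Let $u\colon R\to R'$ be a homomorphism in
$\N_d$ such that $u_{ab}$ is bijective. If $R'$ is $d$-smooth, then $u$ is
bijective.

\Pf By (1.2.1)(b), $u$ is surjective. Its kernel lies in $F^1R$ and so is
nilpotent. Therefore there is a homomorphism $s\colon R'\to R$ with
$us={\rm Id}$. Since $s_{ab}=u_{ab}^{-1}$, the map $s$ is also surjective by
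(1.2.1)(b). Hence $u$ is injective.

\vskip 1cm

\centerline{\bf \S2. The $d$-smooth thickening.}

\vskip .6cm

\noindent{\bf (2.1) Statement and uniqueness.} Here is the theorem to be
proved [Ka, Th.~1.6.1].

\proclaim (2.1.1) Theorem. Suppose that the commutative algebra $A$ is smooth
and finitely generated.\hfill\break
(a) For each $d\ge0$ there is a $d$-smooth thickening of $A$, and any two are
related by an isomorphism inducing the identity of $A$.\hfill\break
(b) There is an NC-smooth thickening of $A$, and any two are related by an
isomorphism inducing the identity of $A$.

\noindent{\sl Proof of uniqueness in (a):} Let $R,R'$ be $d$-smooth
thickenings. The kernel of $R'\to A$ is nilpotent, so $R\to A$ lifts to a
homomorphism $R\to R'$. It is an isomorphism by (1.2.2).

\vskip .1cm

Existence in (a) is proved in (2.2) and (2.3), and part (b) in \S3.

\vskip .3cm

\noindent{\bf (2.2) The Jacobian projector.} Write $A=P/I$, where
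$P=\C[x_1,\ldots,x_n]$ and $I=(f_1,\ldots,f_m)$. We regard $x=(x_j)$ and
$f=(f_i)$ as columns. Let $J=\|\partial f_i/\partial x_j\|$ be the
$m\times n$ Jacobian matrix.

\proclaim (2.2.1) Lemma. There are matrices $B$ and $E$ over $P$, of sizes
$n\times m$ and $m\times m$, such that
$$Ef=f,\qquad E\equiv JB\pmod I,\qquad E^2\equiv E\pmod I.$$

\Pf Since $A$ is smooth, the surjection $P/I^2\to A$ has a section which is an
algebra homomorphism. It sends the class of $x$ to the class of $x-Bf$ for
some matrix $B$, so $f(x-Bf)\equiv0\pmod{I^2}$. By Taylor's formula,
$f-JBf\equiv 0\pmod{I^2}$. In other words, $f-JBf=Cf$ for a matrix $C$ with
entries in $I$. Put $E=JB+C$, so that the first two conditions hold.
Differentiating $Ef=f$ gives $EJ\equiv J\pmod I$. Hence
$E^2\equiv EJB\equiv JB\equiv E\pmod I$.

\vskip .3cm

\noindent{\bf (2.3) The relations.} Let $T=\C\langle x_1,\ldots,x_n\rangle$ be
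the free algebra, so that $T_{ab}=P$. Lift the entries of $E$ and $f$ to $T$
in any way, obtaining $\tilde E$ and $\tilde f$. Put
$$R_{d,N}=T\big/\bigl(F^{d+1}T+(\tilde E^N\tilde f)\bigr),$$
where $(\tilde E^N\tilde f)$ is the two-sided ideal generated by the $m$
entries of the column $\tilde E^N\tilde f$.

\proclaim (2.3.1) Proposition. For every $N\ge d$, the algebra $R_{d,N}$ is a
$d$-smooth thickening of $A$.

\Pf Write $R=R_{d,N}$ and $g=\tilde E^N\tilde f$. The algebra $R$ is finitely
generated and lies in $\N_d$. The image of $g$ in $P^m$ is $E^Nf=f$, so
$R_{ab}=A$. If $d=0$, then $R=A$ and we are done. Assume $d\ge1$.

By (1.2.1)(a), it suffices to lift a homomorphism $\varphi\colon R\to\L$ along
a central extension $\L'\to\L$ in $\N_d$. The kernel $M$ is an $A$-module via
$\varphi_{ab}\colon A\to\L_{ab}$. Choose liftings $y_j\in\L'$ of the
$\varphi(x_j)$. For $h\in T$, the element $h(y)\in\L'$ acts on $M$ as the
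class of $h$ in $A$ does. The column $v=g(y)$ has entries in $M$. Every
homomorphism $T\to\L'$ kills $F^{d+1}T$, so we need only find $t\in M^n$ with
$g(y+t)=0$.

We first show that $JBv=v$. Put
$$\tilde I={\rm Ker}(T\to A),\qquad K={\rm Ker}(\L'\to\L_{ab})=M+F^1\L'.$$
The substitution $x\mapsto y$ takes $\tilde I$ into $K$. Since $MK=KM=0$ and
$N\ge d\ge1$, we have $K^{N+1}=(F^1\L')^{N+1}=0$. The entries of
$\tilde E-\tilde E^2$ and of $\tilde f$ lie in $\tilde I$, so the entries of
$$(1-\tilde E)^Ng=(\tilde E-\tilde E^2)^N\tilde f$$
lie in $\tilde I^{N+1}$. Substituting $y$, we obtain $(1-E)^Nv=0$ in the
$A$-module $M^m$. But $1-E$ is idempotent over $A$. Thus $v=Ev=JBv$.

Now let $t\in M^n$, and let $h\in T$ have image $h_{ab}\in P$. As $M$ is
central and $M^2=0$, we have
$$h(y+t)=h(y)+\sum_j{\partial h_{ab}\over\partial x_j}\,t_j,$$
as one sees by taking $h$ to be a monomial. Since $g_{ab}=f$, this gives
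$g(y+t)=v+Jt$, which vanishes for $t=-Bv$. This proves the proposition, and
with it Theorem 2.1.1(a).

\vskip .2cm

\noindent{\bf (2.3.2) Remarks.} (a) Suppose that $J$ has rank $m$ at every
point of ${\rm Spec}(A)$. Then it has a right inverse $B$ over $A$, and we may
take $\tilde E=1$. The relations are then arbitrary liftings of the $f_i$, as
in the example of [JO].

(b) No property of $\C$ is used here or in \S3. The same proof gives
Theorem 2.1.1 for a finitely presented smooth algebra over any commutative
base ring.

\vskip 1cm

\centerline{\bf \S3. Passage to the limit.}

\vskip .6cm

\noindent{\bf (3.1) Commutators with generators.} Let $x_1,\ldots,x_n$ be
elements of an algebra $\L$. For a family $p=(p_i,p_{ij})$ of $n+n^2$
elements of $\L$, put
$$w(p)=\sum_i[x_i,p_i]+\sum_{i,j}p_{ij}[x_i,x_j].$$
For a subspace $V\subset\L$, let $w(V)$ be the space of all $w(p)$ such that
$p$ has entries in $V$. By (1.1.1), $w(F^d)\subset F^{d+1}$.

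\proclaim (3.1.1) Lemma. If the $x_i$ generate $\L$, then $F^{d+1}=w(F^d)$
for all $d\ge0$.

\Pf Put $W=w(F^d)$. The identity $[ab,c]=[a,bc]+[b,ca]$, with $c\in F^d$,
shows by induction on the length of a monomial in the $x_i$ that
$[\L,F^d]\subset W$.

In a product spanning $F^{d+1}$, consider the last factor $l\in L_i$ with
$i\ge2$, and let $c$ be the product of the factors after it. Since
$lc=cl-[c,l]\in\L L_i$, we have
$$F^{d+1}=\sum_{i=2}^{d+2}V_i,\qquad\hbox{where }V_i=F^{d+2-i}L_i.$$
Let $i\ge3$. For $a\in F^{d+2-i}$, $b\in\L$ and $l\in L_{i-1}$, we have
$al\in F^d$ and
$$a[b,l]=[b,al]-[b,a]l\in W+V_{i-1}.$$
So it remains to prove $V_2\subset W$. By the Leibniz rule, $V_2=F^d[\L,\L]$
lies in the span of the elements $a[x_i,x_j]c$ with $a\in F^d$, $c\in\L$. For
these,
$$a[x_i,x_j]c=ca[x_i,x_j]-\bigl[c,a[x_i,x_j]\bigr]\in W.$$

\vskip .2cm

\noindent{\bf (3.2) The NC-smooth thickening.} Keep the choices made in (2.3)
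and put $R_d=R_{d,d}$. The entries of $\tilde E^{d+1}\tilde f$ lie in the
ideal $(\tilde E^d\tilde f)$, so there are natural surjections
$R_{d+1}\to R_d$. Let $R=\lim\limits_{\leftarrow}R_d$. The next statement
gives the existence in Theorem 2.1.1(b).

\proclaim (3.2.1) Proposition. The kernel of the surjection $R\to R_d$ is
$F^{d+1}R$. Consequently, $R$ is an NC-smooth thickening of $A$.

\Pf For $e\ge d$ we have $R_e/F^{d+1}R_e=R_{d,e}$, and the natural map
$R_{d,e}\to R_d$ is bijective by (2.3.1) and (1.2.2). Thus
$${\rm Ker}(R_e\to R_d)=F^{d+1}R_e.$$
Put $K_0=R$ and $K_{d+1}={\rm Ker}(R\to R_d)$. It follows that $K_j$ is the
preimage of $F^jR_e$ whenever $j\le e+1$. Define $w$ using the images of the
$x_i$ in $R$. Lemma 3.1.1, applied to $R_{j+1}$, gives
$$K_{j+1}\subset w(K_j)+K_{j+2},\qquad j\ge0.$$

Let $z\in K_{d+1}$. Using this inclusion repeatedly, we find families
$p^{(j)}$, $j\ge d$, with entries in $K_j$, such that
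$$z-w(p^{(d)}+\cdots+p^{(e)})\in K_{e+2}\qquad\hbox{for all }e\ge d.$$
The sum $p=\sum_jp^{(j)}$ converges in the inverse limit and has entries in
$K_d$. Since $w$ is additive and $w(K_j)\subset K_j$ for all $j$, we get
$z=w(p)$. Thus $K_{d+1}\subset w(K_d)$. Induction on $d$ now gives
$K_d\subset F^dR$. The opposite inclusion holds because $R_d\in\N_d$ for
all $d$.

\vskip .2cm

\noindent{\sl Proof of uniqueness in (2.1.1)(b):} Let $S,S'$ be NC-smooth
thickenings of $A$, and let $S_d,S'_d$ be their quotients by $F^{d+1}$. We
construct compatible isomorphisms $u_d\colon S_d\to S'_d$, starting from
$u_0={\rm Id}_A$. Given $u_d$, use the $(d+1)$-smoothness of $S_{d+1}$ to lift
the composition $S_{d+1}\to S_d\to S'_d$ along the central extension
$S'_{d+1}\to S'_d$. The lifting $u_{d+1}$ induces the identity of $A$, so it
is an isomorphism by (1.2.2). The limit of the $u_d$ is the required
isomorphism $S\to S'$. The proof of Theorem 2.1.1 is complete.

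\vskip 1cm

\centerline{\bf References}

\vskip .6cm

\noindent [Ar] A. Arabia, Rel\`evements des alg\`ebres lisses et de leurs
morphismes, {\it Comment. Math. Helv.} 76 (2001), 607--639.

\vskip .1cm

\noindent [Cor1] G. Corti\~nas, The structure of smooth algebras in Kapranov's
framework for noncommutative geometry, arXiv:math/0002177.

\vskip .1cm

\noindent [Cor2] G. Corti\~nas, De Rham and infinitesimal cohomology in
Kapranov's model for noncommutative algebraic geometry, {\it Compositio Math.}
136 (2003), 171--208.

\vskip .1cm

\noindent [DDMS] J. D. Dixon, M. P. F. du Sautoy, A. Mann, D. Segal, Analytic
pro-$p$ groups, 2nd ed., Cambridge Univ. Press, 1999.

\vskip .1cm

\noindent [El] R. Elkik, Solutions d'\'equations \`a coefficients dans un
anneau hens\'elien, {\it Ann. Sci. \'Ecole Norm. Sup.} (4) 6 (1973), 553--603.

\vskip .1cm

\noindent [JO] D. Jordan, H. Orem, An algebro-geometric construction of lower
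central series of associative algebras, arXiv:1302.3992.

\vskip .1cm

\noindent [Ka] M. Kapranov, Noncommutative geometry based on commutator
expansions, {\it J. Reine Angew. Math.} 505 (1998), 73--118;
arXiv:math/9802041.

\vskip .1cm

\noindent [PT] A. Polishchuk, J. Tu, DG-resolutions of NC-smooth thickenings
and NC-Fourier-Mukai transforms, arXiv:1308.4244.

\vskip .1cm

\noindent [To] Y. Toda, Non-commutative thickening of moduli spaces of stable
sheaves, arXiv:1508.05685.

\bye
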